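# Resistance and the Complexity of Sampling Balanced Partitions of Planar Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact sampler for population-balanced connected partitions, under the spanning tree distribution, on a class of planar graphs defined without reference to a lattice. The input is a 2-connected plane graph whose vertices and inner faces have bounded degree. Populations are arbitrary, as long as no three vertices cut off more than a small share of the total. For a fixed number of districts and a fixed tolerance, the sampler needs $e^{O(R)}$ random spanning trees in expectation, where $R$ is the largest effective resistance between two vertices. It therefore runs in polynomial time when $R=O(\log n)$. The proof combines circle packing with Tutte paths to show that a uniform spanning tree has a good chance of containing a path from which only light subtrees hang. We also prove that without a bound on $R$, the same sampling problem is NP-hard for two districts.

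## 1. Introduction

An ensemble analysis compares a districting plan with random partitions of a planar graph into $k$ connected pieces of nearly equal population. The comparison is easiest to interpret when these partitions come from a known distribution. Najt, DeFord and Solomon [13] proved that sampling the uniform distribution on connected partitions is intractable, even on plane triangulations of bounded degree. They asked which distributions can be sampled efficiently, and whether parameters other than treewidth can make sampling tractable.

Much subsequent practice has used the *spanning tree distribution*, which weights a partition by the product of the numbers of spanning trees of its blocks [4, 6]. Cannon, Pegden and Tucker-Foltz [3] gave the first polynomial-time sampler for its balanced version. Their results concern grids, and sequences of ever finer lattice-like graphs covering a fixed region. Real maps are irregular: their units vary greatly in size, and their population is concentrated in cities. Anderson, Cannon, Feinberg and Friedman [1] describe a polynomial-time sampler for such graphs as having "remained elusive."

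We replace the lattice assumption by conditions that can be checked on the input in polynomial time. The running time is then controlled by one parameter, the largest effective resistance $R$ between two vertices. On the graphs we consider, $R$ is always at least a constant times $\log n$. We show that sampling takes polynomial time whenever $R$ has this order, and that it is NP-hard when $R$ is unrestricted.

**Overview and contributions.** The terms below are defined in §1.3.

- Positive results:
  - In a $\Delta$-map of granularity at most $\beta/(4\Delta)$, a uniform spanning tree contains, with probability at least $\exp(-C_\Delta R\,\beta^{-1}\log^2(1/\beta))$, a path from which only subtrees of population at most $\beta$ hang (Theorem 3.2). Such a tree can be cut into pieces of any prescribed populations, up to an error of $\beta$.
  - Consequently, for fixed $k$ and $\varepsilon$, the $\varepsilon$-balanced spanning tree distribution can be sampled exactly using $e^{O(R)}$ random spanning trees in expectation (Theorem 3.17).
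- Sampling intractability:
  - If the bound on $R$ is dropped and all other hypotheses are kept, approximate sampling is NP-hard for $k=2$ and a fixed tolerance (Theorem 4.1).

Our constants are large, and the exponent grows with $k/\varepsilon$. In particular, we do not recover the exact and additive balance results that [3] obtains for lattices, or their result for Poisson–Delaunay graphs, whose degrees are unbounded.

### 1.1 Related Work

Charikar, Liu, Liu and Vuong [4] proposed sampling forests and rejecting the unbalanced ones. They conjectured that this takes polynomial time on grids, and this was proved in [3]. We take from [3] the rejection algorithm of §3.7 and the idea of steering Wilson's algorithm. They steer dual walks along prescribed district boundaries, whereas we steer one primal walk past the whole population.

Gillman, Platnick and Randall [9] treat dense random graphs. Examples on which particular tree-based algorithms are slow appear in [4, 9, 10]. Theorem 4.1 applies to all algorithms, and does so on instances where balanced partitions always exist, unlike hardness results that come from the existence problem [7]. Its proof uses probability concentration in the manner of [11, 13].

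Bounded vertex and face degrees were used to model real maps in [14]. The estimates of §2 are of a known kind [2, 5], and we prove versions that hold up to a free boundary. Confining tree branches by repeated hitting estimates goes back to Schramm [18]. Our combinatorial tool is Tutte's theory of paths in planar graphs [20], in the form due to Sanders [16].

### 1.2 Basic Notation

Graphs are finite and simple, $n=|V(G)|$, and $\tau(G)$ is the number of spanning trees. A *population* is a probability measure $\nu$ on $V(G)$. A partition into $k$ connected blocks $V_1,\dots,V_k$ is *$\varepsilon$-balanced* if $|\nu(V_i)-1/k|\le\varepsilon/k$ for all $i$. For a vertex set $D$, let $N(D)$ be the set of its neighbors outside $D$.

We use the following standard facts [12, 21]. All edges have unit resistance.

- For any function $F$ on the vertices, $R_{\rm eff}(u,v)\ge (F(u)-F(v))^2/\mathcal E(F)$, where $\mathcal E(F)=\sum_{xy\in E}(F(x)-F(y))^2$.
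- An edge $uv$ belongs to the uniform spanning tree with probability $R_{\rm eff}(u,v)\ge 1/\deg u$. Conditioning on its presence or absence amounts to contracting or deleting it.
- Wilson's algorithm produces a uniform spanning tree from loop-erased random walks, for any root and any order of starting vertices.

### 1.3 Motivation from Redistricting

The vertices of our graphs stand for geographic units, and the edges for shared borders. Census graphs of this kind are usually planar and have small degrees [1].

**Definition 1.1 ($\Delta$-map).** A *$\Delta$-map* is a 2-connected plane graph of maximum degree at most $\Delta$ in which every bounded face has at most $\Delta$ edges. The outer face is unrestricted.

**Definition 1.2 (Resistance diameter).** The *resistance diameter* of $G$ is $R=\max_{u,v}R_{\rm eff}(u,v)$.

**Definition 1.3 (Granularity).** The *granularity* of $(G,\nu)$ is the least $\delta$ such that, for every set $X$ of at most three vertices, some component of $G-X$ has population at least $1-\delta$. When $\delta<1/2$, we call this component $G_X$.

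> **Balanced Tree-Weighted Partition Sampling**
>
> Input: A $\Delta$-map $G$ with a rational population $\nu$.
>
> Output: An $\varepsilon$-balanced connected $k$-partition, drawn with probability proportional to $\prod_i\tau(G[V_i])$.

Every vertex has population at most $\delta$. Conversely, $\delta\le3\max_v\nu(v)$ on a 4-connected graph, and $\delta\le 6\max_v\nu(v)$ on a large square grid.

It would not be enough to assume that each unit is light. Take a triangulation with $s$ vertices, and place a cluster of light units with total population $1/(2s-4)$ inside each face. For large $s$ and $k=s+1$, every block of a $\frac14$-balanced partition would need one of the $s$ original vertices, so no such partition exists.

The square grid has $R=O(\log n)$, so our results cover it with arbitrarily uneven populations. They also cover strongly graded meshes. Any triangulation of a square with angles bounded below and shortest edge at least $n^{-O(1)}$ comes with a drawing as in Lemma 2.1. Since $R$ enters the proof only through the size of the smallest face, our bounds hold for these meshes with $\log n$ in place of $R$.

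## 2. Random Walks on Maps

In this section we draw a $\Delta$-map in the unit square and derive two random walk estimates. In §2 and §3, the letters $C$ and $c$ denote positive constants that depend only on $\Delta$ and may change from line to line. Numbered constants keep their values.

### 2.1 Drawing a map in the square

Let $Q=[0,1]^2$, with distances measured in the maximum norm. Let $B(z,r)$ be the closed ball in $Q$, and let $S(z,r)=\{y\in Q:|y-z|=r\}$. From now on, a *face* is a closed bounded face. Given a drawing, let $h(z)$ be the largest diameter of a face containing $z$.

**Lemma 2.1 (Drawing).** There is $A=A(\Delta)\ge1$ such that every $\Delta$-map has a plane drawing whose outer cycle is $\partial Q$, and in which:

(a) $h(z')\le A\,(h(z)+|z-z'|)$ for all $z,z'\in Q$;

(b) each vertex $v$ is at distance at least $h(v)/A$ from every other vertex and from every face not containing $v$.

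The proof, by circle packing, is in Appendix A. We fix such a drawing and record some immediate consequences.

- **(F1)** If $h(z)\le r$, every face meeting $B(z,r)$ has diameter at most $2Ar$, and so lies in $B(z,3Ar)$.
- **(F2)** If $B(z,r)$ contains two vertices, then $h(z)\le Cr$.
- **(F3)** If $y$ and $z$ lie on a common face, then $|y-z|\le h(z)$ and $h(y)\le2Ah(z)$.
- **(F4)** We have $\sum_{u\in V\cap B(z,r)}\min(h(u),r)^2\le Cr^2$. Indeed, the open squares of radius $\min(h(u),r)/(2A)$ about the vertices are disjoint.
- **(F5)** If $S\subseteq Q$ is connected, the boundaries of the faces meeting $S$ form a connected subgraph $G\langle S\rangle$. It contains every edge that meets $S$. This applies to $S(z,r)$ whenever $r<1/2$.

**Lemma 2.2 (Cutoffs).** Let $\chi_{z,r}(u)=\max(0,\min(1,2-|u-z|/r))$. Then $\mathcal E(\chi_{z,r})\le C$. Moreover, $h\ge e^{-CR}$ on $Q$, and $\log n\le CR$.

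*Proof.* An edge on which $\chi_{z,r}$ varies has an end $u\in B(z,2r)$, and the variation is at most $\min(1,h(u)/r)$. So (F4) bounds the energy.

Fix a vertex $v$. Choose $z$ with $|z-v|\ge1/2$, and a vertex $w\ne v$ on a face containing $z$. Either $|z-w|\le1/4$ or $h(w)>1/4$. In both cases $|v-w|\ge1/(4A)$.

Put $r_j=(7A)^jh(v)$, and let $m$ be the number of $j\ge0$ with $2r_j\le1/(4A)$. By (F1), the functions $\chi_{v,r_j}$ vary on disjoint sets of edges. The sum of the first $m$ of them has energy at most $Cm$, equals $m$ at $v$, and vanishes at $w$. Hence $m\le CR$. Since $R\ge1/\Delta$, this gives $h(v)\ge e^{-CR}$. By (F3) the bound extends to all of $Q$, and (F4) then bounds $n$. ∎

### 2.2 Harnack and hitting estimates

**Lemma 2.3.** Suppose that $h(z)\le r\le1/5$, and that $g\ge0$ is superharmonic at every vertex of $B(z,12Ar)$. Let $U_1,U_2$ be connected subgraphs, each having a vertex in $B(z,r)$ and a vertex outside $B(z,2r)$. Then $\min_{U_1}g\le C\max_{U_2}g$.

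*Proof.* By adding a constant that tends to zero, we may assume that $g>0$. Let $\chi=\chi_{z,6Ar}$. For every edge $uv$,
$$(g_u-g_v)\Big(\frac{\chi_u^2}{g_u}-\frac{\chi_v^2}{g_v}\Big)=(\chi_u-\chi_v)^2-g_ug_v\Big(\frac{\chi_u}{g_u}-\frac{\chi_v}{g_v}\Big)^2 .$$
By superharmonicity, the sum of the left side over all edges is nonnegative. When $\chi_u=\chi_v=1$, the subtracted term is at least $(\log g_u-\log g_v)^2$. Therefore
$$\sum_{u,v\in B(z,6Ar),\ uv\in E}(\log g_u-\log g_v)^2\le \mathcal E(\chi)\le C. \tag{2.1}$$

For $r<t<2r$, the connected graph $G\langle S(z,t)\rangle$ meets both $U_1$ and $U_2$. So $\log(\min_{U_1}g/\max_{U_2}g)$ is at most the sum of $|\log g_u-\log g_v|$ over its edges. Averaging over $t$ bounds this logarithm by
$$\frac1r\sum_f\operatorname{diam}(f)\sum_{uv\in f}|\log g_u-\log g_v|,$$
where $f$ ranges over the faces meeting $B(z,2r)$. These faces lie in $B(z,6Ar)$ by (F1), and $\sum_f\operatorname{diam}(f)^2\le Cr^2$ by (F4). The Cauchy–Schwarz inequality and (2.1) finish the proof. ∎

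**Lemma 2.4.** There is $C_1\ge2$ such that the following hold for all $z\in Q$ and $r\le1/C_1$.

(i) If $g\ge0$ is harmonic at every vertex of $B(z,C_1r)$, then $g(u)\le C_1g(v)$ for all vertices $u,v\in B(z,r)$.

(ii) Let $U$ be a connected subgraph with a vertex in $B(z,r)$ and a vertex outside $B(z,C_1r)$. From any vertex $v\in B(z,r)$, random walk hits $U$ before leaving $B(z,C_1r)$ with probability at least $1/C_1$.

*Proof.* Both claims are trivial unless $B(z,r)$ contains two vertices. In that case $h(z)\le r':=Cr$ by (F2). If $C_1$ is large, then $B(z,2r')$ does not contain all vertices, because two vertices are at distance at least $1/(4A)$.

For (i), let $U_1$ be the component of $\{g\ge g(u)\}$ containing $u$, and let $U_2$ be the component of $\{g\le g(v)\}$ containing $v$. Both leave $B(z,2r')$ by the maximum and minimum principles. Now apply Lemma 2.3 at radius $r'$.

For (ii), let $g$ be the hitting probability, which is superharmonic in $B(z,C_1r)$. Define $U_2$ as before. For $U_1$, take a path in $U$ from $B(z,r)$, stopped at its first vertex outside $B(z,2r')$. Then $g=1$ on $U_1$, and Lemma 2.3 applies again. ∎

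## 3. Positive Results

**Definition 3.1 (Legs, caterpillars).** Let $\gamma$ be a path in a spanning tree. Deleting the edges of $\gamma$ leaves one component for each vertex of $\gamma$, which we call its *leg*. The tree is a *$\beta$-caterpillar* if it has a path all of whose legs have population at most $\beta$.

The main work of this section is the following theorem.

**Theorem 3.2.** Let $G$ be a $\Delta$-map with resistance diameter $R$, and let $0<\beta\le1/2$. If $(G,\nu)$ has granularity at most $\beta/(4\Delta)$, then a uniform spanning tree of $G$ is a $\beta$-caterpillar with probability at least
$$\exp\!\big(-CR\,\beta^{-1}\log^2(1/\beta)\big).$$

We want a path that passes close to almost all of the population and that a random walk can follow cheaply. To follow it cheaply, the walk needs room to fluctuate wherever the mesh is fine. We first define a local length scale (§3.1), and then build a subgraph whose paths have room at that scale (§3.2). Next we show that this subgraph inherits small granularity (§3.3), and choose a Tutte path in it (§3.4). Finally, we steer the first branch of Wilson's algorithm along this path (§3.5) and bound the legs (§3.6).

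Throughout, $\eta=\beta/(4\Delta)$. Thus $\delta\le\eta\le1/24$. We also use a parameter $K$, which is assumed to be large compared with all other constants. None of those constants depends on $K$, and we choose its value in §3.6.

### 3.1 A length scale adapted to the population

**Definition 3.3 (Cells, scale).** For a dyadic square $q$ of side $\ell$, let $q^*$ be the set of points within distance $K\ell$ of $q$. Starting from $Q$, split a square $q$ into four whenever $\nu(q^*)>\eta$. The squares that remain are the *cells*. For each $z\in Q$, choose a cell containing it, and let $\sigma(z)$ be the side of that cell.

**Lemma 3.4.** For any such choice:

(i) there are $M\le CK^2R/\eta$ cells, and $\sigma<1/K$;

(ii) $\nu(B(z,K\sigma(z)))\le\eta$ for all $z$;

(iii) if $|z-z'|\le K\sigma(z)/4$, then $\sigma(z')/\sigma(z)\in\{1/2,1,2\}$.

*Proof.* Every square of side at least $1/K$ is split, and there are $O(K^2)$ of these. A square with $(2K+1)\ell<\min h/A$ is not split, since $q^*$ then contains at most one vertex. By Lemma 2.2, at most $CR$ levels lie in between. At each level a vertex belongs to $O(K^2)$ of the sets $q^*$, so $O(K^2/\eta)$ squares are split. This proves (i), and (ii) holds by definition.

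For (iii), suppose that $\sigma(z')\le\sigma(z)/4$. The parent $q$ of the cell of $z'$ was split, yet $q^*\subseteq B(z,K\sigma(z))$. This contradicts (ii). If $\sigma(z')\ge4\sigma(z)$, exchange the two points. ∎

We will often use (iii) without comment, in the following form: two points within a constant times the larger of their scales have comparable scales.

Call the corners of the cells *junctions*. They cut the sides of the cells into *segments*, whose union is connected. By (iii), the segments and junctions near a point $y$ lie on the square grid of spacing $\sigma(y)/2$. It follows that distinct junctions $p,p'$ satisfy $|p-p'|\ge\sigma(p)/2$. It also follows that:

- **(S)** If $y$ is within distance $t\le\sigma(y)/8$ of two distinct segments, then it is within distance $t$ of a common endpoint of them.

### 3.2 The skeleton construction

For each junction $p$, choose a face containing $p$, and let $\hat p$ be a vertex of that face nearest to $p$.

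We trace each segment $e=pp'$ by a path in $G$, as follows. Choose points $p=y_0,y_1,\dots,y_m=p'$ in order along $e$, and faces $f_i\ni y_i$ with $\hat p\in f_0$ and $\hat p'\in f_m$. If the points are close enough together, consecutive faces meet. Walk from $\hat p$ to $\hat p'$ along the boundaries of $f_0,f_1,\dots,f_m$ in this order, and erase loops. The resulting path $P_e$ has two properties.

- **(P1)** Each vertex $u$ of $P_e$ lies on a face meeting $e$. In particular, $u$ is within distance $h(u)$ of $e$.
- **(P2)** If $u,w\in P_e$ and $|u-w|\le r$, the subpath between them lies in $B(u,Cr)$.

To see (P2), assume that $u\ne w$, so that $h(u),h(w)\le Ar$. The points $y_i$ at which the walk visits $u$ and $w$ then lie in $B(u,(A+1)r)$. So do all the points $y_i$ between them, and (F1) applies.

For a vertex $v$, choose a corner $p$ of its cell and put $\bar v=\hat p$. Call $v$ *large* if $h(v)>2A\sigma(v)$. By Lemma 2.1(b), a large vertex has $\bar v=v$.

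**Definition 3.5 (Skeleton).** The *skeleton* $H$ is the union of the paths $P_e$ and of all edges of $G$ with two large ends. It is a connected subgraph of $G$, and each of its vertices lies on some $P_e$.

**Lemma 3.6.** There is $C_2\ge2A$ such that $|v-\bar v|\le C_2\sigma(v)$ for every vertex $v$, and such that every edge $uv$ of $G$ satisfies one of the following:

(i) $\bar u=u$, $\bar v=v$, and $uv$ is an edge of $H$;

(ii) $\bar u$ and $\bar v$ are joined by a path in $H$ whose vertices $x$ all satisfy $|x-u|\le C_2\sigma(u)$ and $h(x)\le C_2\sigma(x)$.

*Proof.* If $v$ is not large, the faces near it have diameter at most $C\sigma(v)$, by (F1). This gives the first claim.

If both ends of $uv$ are large, then (i) holds. Otherwise $|u-v|\le C\sigma(u)$ and $h(u)\le C\sigma(u)$, by (F3). The cells meeting the straight line from $u$ to $v$ lie in $B(u,C\sigma(u))$. Their boundaries contain a route of segments between the two chosen corners. By (P1) and (F1), the corresponding paths $P_e$ give (ii). ∎

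Call a vertex $v$ *huge* if $h(v)>C_2\sigma(v)$. Call it *fine* if $h(v)\le\theta^2\sigma(v)$, where $\theta=\theta(\Delta)$ is a sufficiently small constant.

The paths $P_e$ may be tangled with one another near a junction. We now contract these tangles. For a junction $p$, let $Z_p$ consist of $\hat p$ together with every initial part of a path $P_e$, for $e$ starting at $p$, that ends at a fine vertex of $B(p,\theta\sigma(p))$. These sets have the following properties.

- Each $Z_p$ is connected in $H$. It contains every fine vertex of $H$ in $B(p,\theta\sigma(p))$, because by (P1) and (S) such a vertex lies only on paths of segments ending at $p$.
- Either $Z_p=\{\hat p\}$, or else $h(p)\le C\theta\sigma(p)$ and $Z_p\subseteq B(p,C\theta\sigma(p))$. This follows from Lemma 2.1(a) and (P2).
- Two of these sets are disjoint unless they are the same single vertex. Indeed, in the second case above, a vertex shared with $Z_{p'}$ would force $|p-p'|\le C\theta\sigma(p)$.

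**Definition 3.7 (Nodes, threads, the graph $H'$).** A *node* is a set $Z_p$, or a single vertex of $H$ that is not fine and lies in no $Z_p$.

Every other vertex of $H$ is fine, and is farther than $\theta\sigma(p)$ from every junction $p$. By (P1) and (S), it lies on only one path $P_e$, and so it has degree two in $H$. These vertices induce disjoint paths, which we call *threads*.

Let $H'$ be the graph on the nodes in which two nodes are adjacent if an edge or a thread of $H$ joins them. The *weight* of a node $x$ is $\nu\{v:\bar v\in x\}$.

The graph $H'$ is connected, and it is planar because it is a minor of $G$. A huge vertex of $H$ forms a node by itself, which we call a huge node. For each node $x$, fix a vertex $z_x\in x$. Then $x\subseteq B(z_x,\sigma(z_x)/2)$.

The next lemma shows that different parts of the skeleton stay apart.

**Lemma 3.8 (Separation).** Let $\rho=\theta^3$. If $u,w\in H$ and $|u-w|\le\rho\sigma(u)$, then $u$ and $w$ lie in the same node, in the same thread, or in a thread and a node at one of its ends.

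*Proof.* Assume that $u\ne w$, so that $h(u)\le A\rho\sigma(u)$. Let $B'=B(u,C\rho\sigma(u))$, with $C$ as in (P2). By (F1), all vertices of $B'$ are fine. If $B'\subseteq B(p,\theta\sigma(p))$ for some junction $p$, then $u,w\in Z_p$.

Otherwise $u$ is at distance at least $\theta\sigma(p)/2$ from every junction $p$. By (P1) and (S), only one path $P_e$ has vertices in $B'$. By (P2), its subpath from $u$ to $w$ lies in $B'$. Each vertex of this subpath is fine, so it lies in a thread or in some $Z_p$.

A fine vertex of $Z_p$ is within $C\theta\sigma(p)$ of $p$, so at most one junction $p$ occurs. Since the vertices of the subpath lie on no other path, those in $Z_p$ belong to an initial part of $P_e$ contained in $Z_p$. The subpath therefore consists of a part in $Z_p$ and a part in a single thread, either of which may be empty. ∎

### 3.3 Small separators in the skeleton

Deleting a node of $H'$ is roughly like deleting a whole ball from $G$. We first show that a path can go around such balls.

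**Lemma 3.9 (Detours).** For every $\lambda\ge1$ there is $\lambda'=\lambda'(\lambda,\Delta)$ such that the following holds when $K$ is large in terms of $\lambda$ and $\Delta$. Let $X,Y\subseteq V$ satisfy $|X|+|Y|\le3$, and suppose that $h(y)\le\lambda\sigma(y)$ for all $y\in Y$. Then any two vertices of $G_X$ outside $\bigcup_{y\in Y}B(y,\lambda'\sigma(y))$ are joined by a path that avoids $X$ and $\bigcup_{y\in Y}B(y,\lambda\sigma(y))$.

*Proof.* We use induction on $|X|+|Y|$. The claim is trivial if $Y$ is empty. Otherwise, refer to the vertices of $X$ and the balls $B(y,\lambda\sigma(y))$ as obstacles. Fix $y\in Y$, and let $r=\lambda\sigma(y)$.

Suppose first that another obstacle meets $B(y,12A^2r)$. Then it lies in $B(y,16A^2r)$. Remove that obstacle from $X$ or $Y$, which can only enlarge $G_X$. Now apply the inductive hypothesis with $16A^2\lambda$ in place of $\lambda$.

Suppose instead that no other obstacle meets $B(y,12A^2r)$. By (F1) and (F5), the graph $W=G\langle S(y,4Ar)\rangle$ is connected, avoids $B(y,r)$, and lies in $B(y,12A^2r)$. Take two vertices as in the statement, with $\lambda'\geq 12A^2\lambda$. By induction, they are joined by a path avoiding all the other obstacles. If this path enters $B(y,r)$, it meets $W$ before its first visit and after its last. Replace the part between its first and last vertices in $W$ by a path in $W$. ∎

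**Lemma 3.10.** There is $C_3$ with the following property. Let $\mathcal X$ be a set of at most three nodes, and let $X$ be the set of huge vertices among them. Consider the vertices $v\in G_X$ that lie outside $B(z_x,C_3\sigma(z_x))$ for every non-huge $x\in\mathcal X$. The nodes containing their images $\bar v$ all lie in one component of $H'-\mathcal X$. This component has weight greater than $3/4$.

*Proof.* Let $Y=\{z_x:x\in\mathcal X\text{ is not huge}\}$ and $\lambda=2C_2+2$. Apply Lemma 3.9, and put $C_3=\lambda'$.

Given two of the vertices $v$, take the path provided by that lemma, and replace each of its edges as in Lemma 3.6. An edge of type (i) avoids the nodes of $\mathcal X$. A path of type (ii) contains no huge vertex. It also misses every non-huge $x\in\mathcal X$, since it lies in $B(u,C_2\sigma(u))$ for some $u\notin B(z_x,\lambda\sigma(z_x))$. We obtain a walk in $H'-\mathcal X$ between the two nodes.

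By Lemma 3.4(ii), the weight of this component is at least $1-\delta-3\eta>3/4$. ∎

### 3.4 Choosing a Tutte path

We use the following part of a theorem of Sanders. It is also stated, and given an algorithmic proof, in [17].

**Theorem 3.11 ([16]).** Let $J$ be a 2-connected plane graph, let $\alpha$ be an edge of its outer face, and let $x,y$ be distinct vertices. Then there is a path $\pi$ from $x$ to $y$ through $\alpha$ such that every component of $J-V(\pi)$ has at most three neighbors on $\pi$.

We need to choose $\alpha$, $x$ and $y$ so that the path is not trapped on the light side of a small separator.

**Lemma 3.12.** Let $J$ be a connected planar graph with nonnegative vertex weights summing to one. Call a set *heavy* if its weight exceeds $3/4$. Suppose that $J-X$ has a heavy component whenever $|X|\le3$. Then $J$ has a path $\pi$ such that every component of $J-V(\pi)$ has at most three neighbors and is not heavy.

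*Proof.* Orient the block tree of $J$ toward the heavy component at each cut vertex. Following this orientation leads to a block $J_0$ such that no component of $J-V(J_0)$ is heavy. Move the weight of each of these components to its one neighbor in $J_0$. Then $J_0$ satisfies the hypothesis, so in particular it has at least four vertices. A suitable path in $J_0$ is also suitable in $J$. We may therefore assume that $J$ is 2-connected.

For a vertex set $S$, let $\kappa(S)$ be the minimum of $|N(D)|$ over heavy connected sets $D$ disjoint from $S$. Put $\kappa(S)=\infty$ if there is no such $D$. We claim that if $\kappa(S)=j\le3$, then adding a suitable vertex to $S$ increases $\kappa$.

Choose an inclusion-minimal $D$ attaining the minimum, and let $v\in D$. Suppose that some heavy connected $D'$ is disjoint from $S\cup\{v\}$ and has $|N(D')|\le j$. The set $D\cup D'$ is heavy, connected and disjoint from $S$, so $|N(D\cup D')|\ge j$. Since $|N(\cdot)|$ is submodular, $|N(D\cap D')|\le j$.

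Now $D\cap D'$ has weight greater than $1/2$, and it is a union of components of $J-N(D\cap D')$. It therefore contains the heavy one. That component has at most $j$ neighbors and is a proper subset of $D$. This contradicts minimality and proves the claim.

Take any edge $\alpha$, and redraw $J$ with $\alpha$ on the outer face. By 2-connectivity, the set of its two ends has $\kappa\ge2$. By the claim, we can add two vertices $x,y$ to obtain a set with $\kappa\ge4$. The path given by Theorem 3.11 contains this set, so none of the components it leaves is heavy. ∎

### 3.5 Following the path with a random walk

By Lemma 3.10, we may apply Lemma 3.12 to $H'$. Call the resulting path $\pi'$. Lift it to a path $\pi$ in $H$, by choosing an edge or a thread for each of its edges and connecting these inside the nodes. Let $a$ and $b$ be the ends of $\pi$.

**Definition 3.13 (Corridor).** The *corridor* $\Gamma$ is the union of $\pi$ and of the subgraphs of $G$ induced by the balls $B(u,\rho\sigma(u)/4)$, for $u\in\pi$.

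**Lemma 3.14.** Every path in $\Gamma$ from $a$ to $b$ has a vertex in $B(z_x,\sigma(z_x))$ for each node $x$ of $\pi'$. It also contains every huge vertex of $\pi'$.

*Proof.* List the nodes and threads that $\pi$ visits in order, as $E_0,\dots,E_m$. Let $\Gamma_i$ be the set of vertices in the balls $B(u,\rho\sigma(u)/4)$ with $u\in\pi\cap E_i$. By Lemma 3.8, the sets $\Gamma_i$ and $\Gamma_j$ are disjoint when $|i-j|\ge2$.

Every edge of $\Gamma$ either lies within some $\Gamma_j$ or is an edge of $\pi$ between $E_j$ and $E_{j+1}$. So for $0<i<m$, the disjoint sets $\bigcup_{j<i}\Gamma_j\setminus\Gamma_i$ and $\bigcup_{j>i}\Gamma_j\setminus\Gamma_i$ are not joined by an edge of $\Gamma$. It follows that every path in $\Gamma$ from $a$ to $b$ meets every $\Gamma_i$.

If $E_i$ is a node $x$, then $\Gamma_i\subseteq B(z_x,\sigma(z_x))$. If $x$ is huge, then $\Gamma_i=x$ by Lemma 2.1(b). ∎

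**Lemma 3.15.** Random walk on $G$ started at $a$ reaches $b$ using only edges of $\Gamma$ with probability at least $e^{-C(M+R)}$.

*Proof.* Let $g(u)$ be this probability for the walk started at $u$. Then $g(b)=1$, and $g(u)\ge g(v)/\Delta$ for every edge $uv$ of $\Gamma$. The function $g$ is harmonic at each vertex other than $b$ all of whose edges lie in $\Gamma$.

For $u\in\pi\setminus\{b\}$, put $r(u)=c\min(\sigma(u),|u-b|)$, with $c$ small. Suppose that $B(u,r(u))$ contains a second vertex. By (F2) and (F1), every edge with an end in $B(u,C_1r(u))$ lies in $B(u,\rho\sigma(u)/4)$, and hence in $\Gamma$. Also $b\notin B(u,C_1r(u))$. So Lemma 2.4(i) shows that $g$ varies by a factor of at most $C_1$ on $B(u,r(u))$.

Cut each cell into a bounded number of small equal squares. Do the same to each ball $B(b,2^{-j})$ with $2^{-j}\ge\min h/A$. By Lemma 2.2, this produces at most $C(M+R)$ squares. We can assign to each $u\in\pi\setminus\{b\}$ one of them that contains $u$ and lies in $B(u,r(u))$. We use a piece of a cell if $|u-b|\ge\sigma(u)$, and a piece of the smallest ball containing $u$ otherwise.

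Now start at $a$. Repeatedly jump to the last vertex of $\pi$ assigned to the same square as the current vertex, and then take one step along $\pi$. Each square is used at most once, and each repetition increases $g$ by a factor of at most $C_1\Delta$. The process ends at $b$, where $g=1$. ∎

### 3.6 Bounding the legs

Run Wilson's algorithm with root $b$, starting at $a$. On the event of Lemma 3.15, its first branch is a path in $\Gamma$ from $a$ to $b$.

**Lemma 3.16.** Take $K=C\log(1/\beta)$, with $C$ sufficiently large. Condition on the first branch being a given path $\gamma$ in $\Gamma$ from $a$ to $b$. Then with probability at least $1/2$, every leg of $\gamma$ has population at most $\beta$.

*Proof.* Let $s(v)$ be the vertex of $\gamma$ whose leg contains $v$. By Wilson's algorithm, $s(v)$ is distributed as the first vertex of $\gamma$ hit by a random walk from $v$.

Let $X^*$ be the set of huge vertices of $\pi'$. By Lemma 3.14, $X^*\subseteq\gamma$. Call a vertex *enclosed* if it lies in a component of $G-X^*$ with population at most $\eta$.

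*Step 1: enclosed vertices.* If $v$ is enclosed, then $s(v)$ lies in its component or is adjacent to it. A given vertex of $\gamma$ lies in or is adjacent to at most $\Delta$ components. So the enclosed vertices contribute at most $\Delta\eta=\beta/4$ to each leg.

*Step 2: every other vertex $v$ is within distance $C_4\sigma(v)$ of a vertex of $\gamma$.* This is clear for $v\in X^*$. If the node containing $\bar v$ lies on $\pi'$, it follows from Lemmas 3.6 and 3.14.

Otherwise that node lies in a component $D$ of $H'-V(\pi')$. The set $\mathcal X=N(D)$ consists of at most three nodes of $\pi'$, and $D$ is a component of $H'-\mathcal X$ that is not heavy. Let $X\subseteq X^*$ be as in Lemma 3.10. Since $v$ is neither enclosed nor in $X^*$, it lies in $G_X$. So by that lemma, $v\in B(z_x,C_3\sigma(z_x))$ for some $x\in\mathcal X$. Lemma 3.14 now applies to $x$.

*Step 3: the walk soon hits $\gamma$.* Let $u\notin\gamma$ be a vertex that is not enclosed, and put $r=C_4\sigma(u)$. We first check that $\gamma$ leaves $B(u,C_1r)$.

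The component of $u$ in $G-X^*$ has population greater than $\eta$. By Lemma 3.4(ii), it contains a vertex $v\notin B(u,K\sigma(u))$. By Step 2, this vertex is within $C_4\sigma(v)$ of $\gamma$. If $\gamma$ were contained in $B(u,C_1r)$, then $u$ and $v$ would have comparable scales and $|u-v|\le C\sigma(u)$. This is impossible for large $K$.

So Lemma 2.4(ii) applies. With probability at least $1/C_1$, the walk from $u$ hits $\gamma$ before leaving $B(u,C_1r)$. By (F2) and (F1), it has moved at most $C_5\sigma(u)$ when it either hits $\gamma$ or leaves this ball.

A walk started at a vertex $v$ that is not enclosed visits no enclosed vertex before hitting $\gamma$. We can therefore repeat this estimate. During the first $\lfloor K/(8C_5)\rfloor$ repetitions, the walk stays within $K\sigma(v)/4$ of $v$, where $\sigma\le2\sigma(v)$. Hence
$$\mathbb P\big(|s(v)-v|>K\sigma(v)/4\big)\le(1-1/C_1)^{\lfloor K/(8C_5)\rfloor}\le\beta/8 .$$

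*Step 4: adding up.* Call a vertex $v$ *stray* if it is not enclosed and $|s(v)-v|>K\sigma(v)/4$. By Markov's inequality, with probability at least $1/2$ the stray vertices have total population at most $\beta/4$.

A vertex in the leg of $s$ that is neither enclosed nor stray lies in $B(s,K\sigma(s))$, by Lemma 3.4(iii). That ball has population at most $\eta$. So every leg has population at most $\beta/4+\beta/4+\eta<\beta$. ∎

*Proof of Theorem 3.2.* By Lemmas 3.15 and 3.16, the probability is at least $\frac12e^{-C(M+R)}$. By Lemma 3.4(i), $M\le CR\beta^{-1}\log^2(1/\beta)$. ∎

### 3.7 Sampling balanced partitions

The following algorithm is a variant of the one in [3]. For a partition $P$, let $G/P$ be the multigraph obtained by contracting each block and deleting loops.

> **Algorithm 1.** Repeat until a partition is returned:
>
> 1. Draw a uniform spanning tree of $G$, and delete a uniformly random set of $k-1$ of its edges. Let $P$ be the resulting partition.
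> 2. If $P$ is $\varepsilon$-balanced, return it with probability $1/\tau(G/P)$.

**Theorem 3.17.** Let $k\ge2$ and $0<\varepsilon<1$. Let $G$ be a $\Delta$-map with resistance diameter $R$, and suppose that $(G,\nu)$ has granularity at most $\varepsilon/(4\Delta k)$. Then $\varepsilon$-balanced connected $k$-partitions exist, and Algorithm 1 samples exactly from the spanning tree distribution on them. Its expected number of rounds is at most
$$\exp\!\big(CR\,(k/\varepsilon)\log^2(k/\varepsilon)\big).$$
In particular, for fixed $\Delta$, $k$ and $\varepsilon$, it runs in expected polynomial time when $R=O(\log n)$.

*Proof.* Step 1 produces a partition $P$ in exactly $\tau(G/P)\prod_i\tau(G[V_i])$ ways. So a round returns a given balanced $P$ with probability
$$\frac{\prod_i\tau(G[V_i])}{\tau(G)\binom{n-1}{k-1}}, \tag{3.1}$$
and the output has the required distribution.

Put $\beta=\varepsilon/k$, and consider a $\beta$-caterpillar. The partial sums of the populations of its legs increase in steps of at most $\beta$. For each $j=1,\dots,k-1$, cut its path where the partial sum is within $\beta/2$ of $j/k$. These cuts are distinct because $\beta<1/k$, and they produce an $\varepsilon$-balanced partition.

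Given such a tree, step 1 chooses these edges with probability at least $n^{-(k-1)}$. Step 2 then accepts with probability at least $(3n)^{-(k-1)}$, since $G$ has fewer than $3n$ edges. The bound follows from Theorem 3.2 and the inequality $\log n\le CR$. Each round takes expected polynomial time. ∎

**Remark 3.18.** The number of spanning forests with $k$ components is at most the denominator of (3.1). So the fraction of them that are $\varepsilon$-balanced is at least the reciprocal of the bound in Theorem 3.17. When $R=O(\log n)$, this gives the approximately balanced form of the conjecture of [4] for $\Delta$-maps of small granularity.

## 4. Sampling Intractability

We now show that the hypothesis on $R$ cannot be removed by using a different algorithm. Following [13], we call a sampling problem *intractable* if, for every $\alpha<1$, a polynomial-time sampler with total variation error at most $\alpha$ would imply $\mathrm{RP}=\mathrm{NP}$.

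**Theorem 4.1.** Fix a rational $\varepsilon\in(0,1/4]$ and any $\delta_0>0$. For $k=2$, Balanced Tree-Weighted Partition Sampling is intractable on $20$-maps of granularity at most $\delta_0$.

We may assume that $\delta_0\le\varepsilon/160$, so that balanced partitions exist by Theorem 3.17. The idea is to put almost all the population at the ends of three long arms. Partitions that split an arm lengthwise have very small weight, and the remaining balanced partitions encode independent sets.

### 4.1 The corresponding NP-complete problem

A *two-page drawing* places the vertices of a graph on a line, and draws each edge in the upper or the lower half-plane, without crossings.

**Lemma 4.2.** Independent Set is NP-complete for graphs of maximum degree three that are given with a two-page drawing.

*Proof.* The problem is NP-complete for planar graphs of maximum degree three [8]. Take a straight-line drawing in which the vertices have distinct horizontal coordinates. Pass a horizontally monotone polygonal curve through all the vertices, so that it crosses the edges polynomially many times. Subdivide the edges at these crossings. Straightening the curve gives a two-page drawing.

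If an edge was subdivided an odd number of times, replace one of its new vertices by two adjacent vertices that are consecutive on the line. Subdividing an edge $2j$ times increases the independence number by exactly $j$. ∎

### 4.2 The three-arm construction

Let $F$ be such a graph, with vertices $1,\dots,m$ in order. We ask whether it has an independent set of size at least $s\le m$. Put $b=m-s$, $T=m^2$ and $T'=\lceil6/\delta_0\rceil$.

*The chain.* Take vertices $c_0,\dots,c_{2m}$ along a line. Between each consecutive pair, place an upper and a lower *lane* vertex, each adjacent to both members of the pair. Label the resulting diamonds $1^+,1^-,\dots,m^+,m^-$ in order. Write $u_j$ and $d_j$ for the upper and lower lanes of diamond $j$.

*The contacts.* A *contact* between two lanes consists of two parallel paths of length two between them, bounding a quadrilateral face. Add a contact between each of the following pairs:

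- $u_{i^+}$ and $u_{i^-}$, for every $i$;
- $u_{i^+}$ and $u_{j^+}$, for every upper edge $ij$ of $F$;
- $d_{i^-}$ and $d_{j^-}$, for every lower edge $ij$ of $F$.

The two-page drawing allows this to be done without crossings.

*The frame.* Take the product of a 5-cycle and a path, with vertices $(i,j)$ for $i\in\mathbb Z_5$ and $-T-T'\le j\le T+T'+1$. The rings $j<0$ form the *left arm*, and the rings $j>1$ form the *right arm*. Attach a *third arm*, a cylinder with $T+T'$ new rings of length four, to the face $(2,0),(3,0),(3,1),(2,1)$.

Delete the vertices $(0,0)$ and $(0,1)$. Draw the chain and its contacts inside the face this creates, identifying $c_0=(0,-1)$ and $c_{2m}=(0,2)$.

*The patches.* Consider each face inside that region which is neither a diamond nor a contact. Insert a copy of its boundary cycle, join the copy to the boundary by a matching, and triangulate the inside of the copy by a zigzag. The new vertices form the *patch* of that face. Call the resulting graph $G$.

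*The population.* Call a vertex *expensive* if it is in a patch, is the midpoint of a contact path, or is in ring $0$ or $1$ of the frame. Expensive vertices have cost $b+1$. The lanes $d_{i^+}$ have cost $1$, and all other vertices have cost $0$.

Let $W>b$ be the total cost. Choose a rational $\upsilon>0$ with $\upsilon W\le\min(\delta_0/2,\varepsilon/100)$. A vertex of cost $x$ receives population $x\upsilon$. The left and right arms each receive $(1+\varepsilon)/4-b\upsilon/2$. The third arm receives the remainder, which is less than $(1-\varepsilon)/2$. The population of each arm is spread evenly over its last $T'$ rings, leaving its first $T$ rings empty.

**Lemma 4.3.** The graph $G$ is a $20$-map with $n=O(m^2)$, and its granularity is at most $\delta_0$.

*Proof.* The chain and the contacts are obtained by adding ears to the 2-connected frame, and the patches preserve 2-connectivity. Before the patches are added, all degrees are at most ten. Patches at most double these degrees, and their own vertices have degree at most five. All faces have at most five edges.

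Any two rings in the arms are joined by four disjoint paths. Within an arm, and between the left and right arms, use lengthwise lines. From the third arm to the left arm, use the edges leaving $(2,0)$ and $(3,0)$ to the left, together with the routes $(2,1),(1,1),(1,0),(1,-1)$ and $(3,1),(4,1),(4,0),(4,-1)$. The right arm is symmetric.

So after three vertices are deleted, all untouched rings of the arms lie in one component. The population outside that component is at most $3/T'+\upsilon W\le\delta_0$. ∎

Call a connected 2-partition *clean* if each arm has an empty ring contained in a single block.

**Lemma 4.4.** From a clean $\varepsilon$-balanced partition, one can read off an independent set of $F$ of size at least $s$. Conversely, if such a set exists, then there is a clean $\varepsilon$-balanced partition with $O(m)$ cut edges.

*Proof.* Take a clean balanced partition, and a ring contained in one block. The other block is connected, so it lies on one side of that ring. It cannot lie on the far side, since each arm has population less than $(1-\varepsilon)/2$. Hence the populated part of each arm lies in a single block.

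The left or right arm alone, even together with all vertices of positive cost, has population less than $(1-\varepsilon)/2$. So one block $V_1$ contains the populated parts of the left and right arms, and the other block $V_2$ contains that of the third. If $V_1$ has total cost $x$, then
$$\nu(V_1)=(1+\varepsilon)/2+(x-b)\upsilon. \tag{4.1}$$
Thus $x\le b$, and $V_1$ contains no expensive vertex. Being connected, it must contain every $c_j$ and at least one lane of every diamond.

The block $V_1$ cannot contain both ends of a contact. If it did, a path between them in $V_1$, closed up across the quadrilateral face, would separate the two midpoints. Both midpoints lie in the connected set $V_2$, so this is impossible.

Let $I=\{i:d_{i^+}\notin V_1\}$. Then $|I|\ge m-b=s$. For $i\in I$ we have $u_{i^+}\in V_1$, so $u_{i^-}\notin V_1$, and so $d_{i^-}\in V_1$. The contacts coming from the edges of $F$ now show that $I$ is independent.

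Conversely, let $I$ be independent with $|I|\ge s$. Choose the lanes $u_{i^+},d_{i^-}$ for $i\in I$, and the lanes $d_{i^+},u_{i^-}$ for $i\notin I$. Let $V_1$ consist of these lanes, the vertices $c_j$, and the left and right arms. It is connected and has cost at most $b$, so the partition is balanced by (4.1).

It remains to check that the complement $V_2$ is connected. The remaining vertices of rings $0$ and $1$ form a connected set. It is joined to the third arm and to the outermost upper and lower patches. Every contact has an end in $V_2$, and this end links its two midpoints, and hence the patches on its two sides. By induction on the nesting of the contacts, all patches and midpoints lie in one component. Every unused lane is adjacent to a patch.

Finally, only $O(m)$ edges are cut, and each arm lies in one block. ∎

### 4.3 Probability concentration

The *weight* of a partition is $\tau(G[V_1])\,\tau(G[V_2])$.

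**Lemma 4.5.** A connected 2-partition with $t$ cut edges has weight at least $n^{-t}\tau(G)$. The partitions that are not clean have total weight at most $3n(T+1)(1-20^{-4})^{T-1}\tau(G)$.

*Proof.* Delete all but one of the cut edges, one at a time. Each lies on a cycle when it is deleted, so its effective resistance is at most $1-1/n$. Each deletion therefore keeps at least a $1/n$ fraction of the spanning trees. The final graph has exactly $\tau(G[V_1])\,\tau(G[V_2])$ spanning trees. This proves the first claim.

For the second, fix an arm, and fix a spanning path in each of its $T$ empty rings. Suppose that a spanning forest with two components has none of these rings inside a component. Then it contains none of these paths. It is therefore obtained by deleting one edge from a spanning tree that contains at most one of them.

Reveal the edges of these paths in a uniform spanning tree, in order. Each edge has an end that has not yet been involved in a contraction, so it is present with conditional probability at least $1/20$. Thus each path is present with conditional probability at least $20^{-4}$, whatever happened to the earlier ones. The probability that at most one is present is at most $(T+1)(1-20^{-4})^{T-1}$. Multiply by $n$ for the deleted edge, and by three for the arm. ∎

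*Proof of Theorem 4.1.* Suppose that $F$ has an independent set of size $s$. By Lemmas 4.4 and 4.5, a sample from the balanced spanning tree distribution fails to be clean with probability at most $n^{O(m)}e^{-cm^2}$. This tends to zero, since $n=O(m^2)$.

So for large $m$, a sampler with error at most $\alpha<1$ returns a clean balanced partition with probability at least $(1-\alpha)/2$. We extract an independent set from it and verify that set. This is an RP algorithm for the problem of Lemma 4.2. ∎

**Remark 4.6.** These instances have $R\le n=O(m^2)$. A sampler running in time $2^{R^{o(1)}}n^{O(1)}$ would therefore give randomized algorithms running in time $2^{N^{o(1)}}$, on inputs of size $N$, for every problem in NP.

## 5. Conclusions

### 5.1 Broad overview of paper

On planar maps with bounded degrees and small granularity, efficient sampling from the balanced spanning tree distribution does not depend on any resemblance to a lattice. Logarithmic resistance diameter suffices, however unevenly the population is placed. Some condition of this kind is needed, since long narrow arms make the problem NP-hard.

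### 5.2 Open questions

- Can the tolerance be reduced to a constant times the granularity, while keeping the running time $e^{O(kR)}$? The experiments in [1] are consistent with this.
- Can the degree bounds be relaxed, so as to allow lakes or a few units with many neighbors?
- Does Theorem 4.1 hold for triangulations? Our contacts rely on quadrilateral faces.
- How large are $R$ and $\delta$ for census graphs, and for the two-district regions that arise during recombination? We have not measured either.

## Appendix A. Proof of Lemma 2.1

We use two classical results.

- **Circle packing theorem** [19]. Every simplicial triangulation of the sphere is the tangency graph of a packing of round discs. The packing is unique up to Möbius transformations and reflections.
- **Ring lemma** [15]. If a disc in the plane is surrounded by a cycle of at most $d$ discs tangent to it, then each of these has radius at least $c(d)$ times its radius.

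The bounded faces of $G$ form a closed disc. Let $\hat G$ be its second barycentric subdivision, which has bounded degree. Let $o$ be the center of a face of $G$. It is not adjacent in $\hat G$ to the boundary. Glue two copies of $\hat G$ along the boundary. The result is a simplicial triangulation of the sphere, and we take its circle packing.

By uniqueness, exchanging the two copies is realized by an orientation-reversing Möbius map. This map fixes the tangency points of consecutive boundary discs, of which there are at least three. So it is the reflection in a circle through these points, and the boundary discs are orthogonal to that circle. Each interior disc is disjoint from its mirror image, and the interior vertices of one copy induce a connected graph. So the interior discs of one copy all lie on one side of the circle.

Normalize so that this side is the unit disc and the disc of $o$ is centered at the origin. The point at infinity then lies in the mirror image of that disc, which is tangent to no disc of our copy. So the ring lemma applies at every vertex of $\hat G$, and tangent discs of $\hat G$ have comparable radii.

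Join the centers of tangent discs by straight lines. This draws $\hat G$ with all angles bounded below. Each boundary edge is tangent to the unit circle, so the drawing fills a convex polygon $P$ circumscribed about that circle. Each boundary disc touches an interior disc, and hence has bounded radius. Therefore $P$ has bounded diameter.

Triangles that share a vertex have comparable diameters. For a triangle $t$, consider the piecewise linear function equal to $1$ at its vertices and $0$ at all others. Its gradient is at most $C/\operatorname{diam}(t)$. Since $P$ is convex, every point of $P$ within $c\operatorname{diam}(t)$ of $t$ lies in a triangle meeting $t$. Apply the same argument to the function equal to $1$ at a single vertex $v$. It shows that a ball about $v$, of radius comparable to the triangles at $v$, contains no other vertex and meets no other triangle.

Each face of $G$ is a connected union of boundedly many triangles. So $h(z)$ is comparable to the diameter of any triangle containing $z$, and (b) follows. For (a), let $t'$ be a triangle containing $z'$. Either $|z-z'|\ge c\operatorname{diam}(t')$, or $z$ lies in a triangle meeting $t'$. In both cases $h(z')\le C(h(z)+|z-z'|)$.

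Finally, a radial map sends $P$ onto a square and is bi-Lipschitz with a bounded constant. It preserves (a) and (b), after a change in $A$. ∎
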